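\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\ind}{\{1,\dots,m\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\ff}{\mathbf f}
\newcommand{\rr}{\mathbf r}
\newcommand{\sv}{\mathbf s}
\newcommand{\ee}{\mathbf e}
\newcommand{\pphi}{\bm\phi}
\newcommand{\1}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Mis}{\mathfrak M}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{main}{Theorem}
\newtheorem{teorema}{Theorem}[section]
\newtheorem{prop}[teorema]{Proposition}
\newtheorem{lemma}[teorema]{Lemma}
\newtheorem{cor}[teorema]{Corollary}

\begin{document}

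\title[Discounted HJ systems without coercivity]{Convergence of the solutions of discounted\\ Hamilton--Jacobi systems without coercivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{vanishing discount, weakly coupled systems, noncoercive Hamiltonians, Mather measures, viscosity solutions}
\subjclass[2020]{35B40, 35F21, 49L25}

\begin{abstract}
We study the vanishing discount limit for irreducible systems of convex Hamilton--Jacobi equations on a flat torus. We prove that the solutions converge uniformly provided there is no half-line on which all the Hamiltonians are bounded. None of them has to be coercive, and this growth condition is also necessary in a precise sense. The result extends to monotone convex couplings. We use a continuity condition in the space variable that is automatic in the coercive case. For jointly coercive Bellman systems, Lipschitz continuity of the dynamics can replace it if and only if the dimension is one or there are at most two equations.
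\end{abstract}
\maketitle

\section*{Introduction}

This paper deals with the limit, as $\lambda\to0^+$, of the viscosity solutions of the weakly coupled system
\begin{equation}\label{discounted}
(B+\lambda\Id)\uu+\HH(x,D\uu)=c\1\qquad\text{in }M.
\end{equation}
Here $M=\R^N/\Gamma$ is a flat torus, $\uu:M\to\R^m$, $\1=(1,\dots,1)^T$, and the $i$-th component of $\HH(x,D\uu)$ is $H_i(x,Du_i)$, with $H_i$ continuous on $M\times\R^N$. Throughout, $B=(b_{ij})$ is an irreducible matrix with $B\1=0$ and $b_{ij}\le0$ for $i\ne j$.

Davini and Zavidovique \cite{DZ} proved that, if every $H_i$ is convex and coercive in the momentum, then for exactly one value of $c$ the whole family of solutions converges uniformly. They also identified the limit by means of Mather measures. Coercivity gives a Lipschitz bound for each component separately. A system, however, can draw regularity from the interaction of its equations, and our aim is to find how much growth is really needed. We assume:
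\begin{itemize}
\item[(H1)] $p\mapsto H_i(x,p)$ is convex for all $x$ and $i$;
\item[(H2)] for all $x$ and all $q\ne0$, at least one of the functions $t\mapsto H_i(x,tq)$ is unbounded, above or below, on $[0,+\infty)$;
\item[(H3)] for all $i$, $R>0$ and $\eps\in(0,1)$ there exist $\delta>0$ and $\theta\in[1-\eps,1]$ such that
\[
H_i(y,\theta p)\le H_i(x,p)+\eps\big(1+|H_i(x,p)|\big)\quad\text{if }|x-y|\le\delta\text{ and }H_i(x,p)\le R .
\]
\end{itemize}
Every continuous coercive Hamiltonian satisfies (H3) with $\theta=1$. So does $a(x)h(p)-V(x)$, for any convex $h$ and any continuous $a>0$ and $V$. With $\theta<1$ one also covers time-periodic Hamiltonians such as $p_1+a(x)(p_2^2+\dots+p_N^2)-V(x)$.

Our main result is the following.

\begin{main}\label{teo main}
Assume {\rm(H1)--(H3)}.
\begin{itemize}
\item[(i)] For $\lambda>0$ and $c\in\R$, system \eqref{discounted} has a unique continuous solution $\uu^{\lambda,c}$.
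\item[(ii)] There is exactly one constant $c(\HH)$ for which the critical system
\begin{equation}\label{critical}
B\uu+\HH(x,D\uu)=c(\HH)\1\qquad\text{in }M
\end{equation}
has a continuous solution.
\item[(iii)] As $\lambda\to0^+$, the functions $\uu^{\lambda,c(\HH)}$ converge uniformly to a solution $\uu^0$ of \eqref{critical}. It is the largest continuous subsolution $\ww$ of \eqref{critical} such that $\int w_i(x)\dd\mu(x,v,i)\le0$ for every Mather measure $\mu$.
\end{itemize}
\end{main}

The theorem applies, for instance, to $H_i=p_i^2-V_i(x)$ with $m=N$, where each equation sees a single direction. It also applies to the transport operators $H_i=a_i(x)\langle v_i,p\rangle-V_i(x)$, with $a_i>0$, when the vectors $v_i$ span $\R^N$. In that case even $\max_iH_i$ may fail to be coercive. The growth condition (H2) is optimal:

\begin{main}\label{teo necessity}
For convex functions $h_1,\dots,h_m:\R^N\to\R$, the following are equivalent.
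\begin{itemize}
\item[(a)] There is no half-line $\{tq\mid t\ge0\}$, $q\neq0$, on which all the $h_i$ are bounded.
\item[(b)] The conclusions of Theorem \ref{teo main} hold for $H_i=h_i(p)-V_i(x)$, for every flat torus $M$ and all $V_1,\dots,V_m\in\mathrm C(M)$.
\item[(c)] For every such $M$ and $V_i$, system \eqref{discounted} with $\lambda=0$ has a continuous solution for some $c$.
\end{itemize}
If {\rm(a)} fails in the direction $q$, then {\rm(c)} fails on each torus $\R^N/\Gamma$ for which $\langle q,\Gamma\rangle$ is discrete.
\end{main}

We make no claim of necessity on a prescribed torus when all such directions $q$ are irrational for it.

The method also covers nonlinear, and possibly reducible, couplings:
\begin{equation}\label{nonlinear}
\lambda u_i+F_i(x,Du_i,\uu)=0\qquad\text{in }M,\quad i\in\ind.
\end{equation}

\begin{main}\label{teo nonlinear}
Assume conditions {\rm(F1)--(F4)} of Section \ref{sez systems}. If \eqref{nonlinear} with $\lambda=0$ has a continuous solution, then the solutions of \eqref{nonlinear} converge uniformly as $\lambda\to0^+$.
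\end{main}

Conditions (F1) and (F2) are convexity and monotonicity. Conditions (F3) and (F4) are the analogues of (H3) and (H2), and both hold automatically for coercive Hamiltonians.

It is natural to ask whether (H3) can be replaced by the usual assumption of optimal control:
\begin{itemize}
\item[(L)] $H_i(x,p)=\max_{a\in\mathcal A}\{\langle f_i(x,a),p\rangle-\ell_i(x,a)\}$, where $\mathcal A$ is a compact metric space, $f_i$ and $\ell_i$ are continuous, and $f_i$ is Lipschitz in $x$, uniformly in $a$.
\end{itemize}
For jointly coercive systems we answer this question for all $N$ and $m$.

\begin{main}\label{teo Lipschitz}
Consider systems that satisfy {\rm(L)} and for which $\max_iH_i$ is coercive.
\begin{itemize}
\item[(i)] The conclusions of Theorem \ref{teo main} hold if $N=1$ or $m\le2$. They also hold if $\max\{H_i,H_j\}$ is coercive for some $i\ne j$ with $b_{ij}\ne0$.
\item[(ii)] For all $N\ge2$ and $m\ge3$, there is such a system for which \eqref{discounted} with $\lambda=0$ has no continuous solution for any $c$. There is another for which it has a smooth solution with $c=0$, but $\uu^{\lambda,0}$ does not converge uniformly along any sequence $\lambda\to0^+$.
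\end{itemize}
\end{main}

The selection principle for a single equation is due to Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}; a recent proof, together with nonlinear discounts, is in \cite{NZ}. The result of \cite{DZ} was extended by Ishii \cite{I1} to variable linear couplings, and by Ishii and Jin \cite{IJ} to monotone convex couplings. Terai \cite{T} treated a class of infinite systems. The works \cite{DZ,I1,IJ} are the closest to ours. They require every Hamiltonian to be coercive, and Theorem \ref{teo nonlinear} contains their convergence statements on the torus. Convexity cannot be dropped, either in the momentum \cite{Z} or in the unknown \cite{I2}.

For a single noncoercive equation, Ishii, Mitake and Tran \cite{IMT} prove convergence under the \emph{assumption} that the discounted solutions are equi-continuous, and S\'anchez Morgado \cite{SM} treats sub-Riemannian Hamiltonians. Scalar ergodic problems without coercivity are studied in \cite{AL,Ba,Ca}, among others.

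The main new point here is the proof of equi-continuity. We look at the largest increment of $u_i$ under a translation by $z$. The coupling transfers almost maximal increments from one component to another without changing $z$. Each equation then lets us move $z$ in certain directions, and (H2) ensures that finitely many moves bring $z$ to $0$. The argument relies on translations, and we do not treat general manifolds.

Several auxiliary ideas are borrowed. Multiplying a subsolution by a factor $\theta<1$ is a classical device, see \cite{I0}. The propagation of maxima through an irreducible coupling appears in \cite{CLLN}. Mather measures for systems were defined in \cite{DZ}, and we obtain them by duality as in \cite{IMT,I1}. The test function in Section \ref{sez example} is modelled on Khasminskii's Lyapunov functions for linear random systems \cite{K}.

Section \ref{sez prelim} contains the assumptions and the basic facts on the discounted system. The estimates are proved in Section \ref{sez estimates}, and Mather measures are discussed in Section \ref{sez Mather}. Theorems \ref{teo main} and \ref{teo nonlinear} are proved in Section \ref{sez convergence}, Theorem \ref{teo necessity} in Section \ref{sez necessity}, and Theorem \ref{teo Lipschitz} in Section \ref{sez Lipschitz}.

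\numberwithin{equation}{section}

\section{Preliminaries}\label{sez prelim}

\subsection{Notations}
Functions on $M$ are identified with $\Gamma$-periodic functions on $\R^N$. We use the Euclidean norm on $\R^N$. On $\R^m$ we use the maximum norm, the componentwise order and the canonical basis $(\ee_i)$. We set $\osc\uu:=\max_{x,i}u_i(x)-\min_{x,i}u_i(x)$. The super and subdifferential of $w$ are $D^+w$ and $D^-w$.

The support function of a nonempty closed convex set $S\subset\R^N$ is $\sigma_S(z):=\sup_{p\in S}\langle p,z\rangle\in(-\infty,+\infty]$. The property $w(x)-w(y)\le\sigma_S(x-y)$ is preserved by mollification. If it holds near a point where $w$ is differentiable, then $Dw\in S$ at that point.

\begin{lemma}\label{lemma scalar}
Let $S$ be as above and let $w:\R^N\to\R$ be bounded and continuous.
\begin{itemize}
\item[(i)] If $D^+w\subset S$ in a convex open set $\Omega$, then $w(x)-w(y)\le\sigma_S(x-y)$ for all $x,y\in\Omega$.
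\item[(ii)] If $D^-w\cap S=\emptyset$ everywhere, then for all $y\in\R^N$ and $\rho>0$ there is $\zeta$ with $|\zeta|=\rho$ and $w(y)\ge w(y-\zeta)+\sigma_S(\zeta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The sup-convolution $w^\alpha(x):=\max_{x'}\{w(x')-|x-x'|^2/2\alpha\}$ is Lipschitz. Where it exists, $Dw^\alpha(x)$ belongs to $D^+w(x')$ for some $x'$ with $|x-x'|=O(\sqrt\alpha)$. For small $\alpha$ we thus have $Dw^\alpha\in S$ almost everywhere near the segment $[y,x]$. It remains to mollify, integrate along the segment, and pass to the limit.

(ii) Suppose first that $S$ is compact, and set $\phi(x):=\min_{|\xi-y|=\rho}\{w(\xi)+\sigma_S(x-\xi)\}$. Then $\phi(x)-\phi(x')\le\sigma_S(x-x')$, so every mollification $\tilde\phi$ of $\phi$ has its gradient in $S$. Hence $w-\tilde\phi$ has no local minimum, and its minimum over $\{|x-y|\le\rho\}$ is attained on the boundary. As $\phi\le w$ on the boundary, we get $w(y)\ge\phi(y)$ in the limit, which is the claim.

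In general, apply this to $S_k:=S\cap\{|p|\le k\}$ and let $\zeta$ be a limit point of the resulting vectors $\zeta_k$. Then $w(y)\ge w(y-\zeta)+\sigma_{S_l}(\zeta)$ for all large $l$, and we let $l\to+\infty$.
\end{proof}

\subsection{Weakly coupled systems}\label{sez systems}
Let $F_1,\dots,F_m$ be continuous on $M\times\R^N\times\R^m$. We write $F[\uu]\le\ff$ if $F_i(x,p,\uu(x))\le f_i(x)$ for all $x$, $i$ and $p\in D^+u_i(x)$. The inequality $F[\uu]\ge\ff$ is defined in the same way with $D^-u_i$. Solutions, subsolutions and supersolutions are understood in this sense, and are continuous unless we say otherwise.

For $i\ne j$ we write $i\to j$ if, for all $R,t>0$,
\[
\inf\big\{F_i(x,p,\rr)-F_i(x,p,\rr+t\ee_j)\ \big|\ x\in M,\ p\in\R^N,\ |\rr|\le R\big\}>0 .
\]
An index $j$ is \emph{accessible} from $i$ if $j=i$ or there is a chain $i\to\dots\to j$. Our assumptions are:
\begin{itemize}
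\item[(F1)] $(p,\rr)\mapsto F_i(x,p,\rr)$ is convex for all $x$ and $i$;
\item[(F2)] $F_i(x,p,\rr)\ge F_i(x,p,\sv)$ whenever $r_i-s_i=\max_j(r_j-s_j)\ge0$;
\item[(F3)] for all $i$, $R>0$ and $\eps\in(0,1)$ there exist $\delta>0$ and $\theta\in[1-\eps,1]$ such that
\[
F_i(y,\theta p,\theta\rr)\le F_i(x,p,\rr)+\eps\big(1+|F_i(x,p,\rr)|\big)
\]
whenever $|x-y|\le\delta$, $|\rr|\le R$ and $F_i(x,p,\rr)\le R$;
\item[(F4)] for all $i$, $x$ and $q\ne0$, the function $t\mapsto F_j(x,tq,0)$ is unbounded on $[0,+\infty)$ for some $j$ accessible from $i$.
\end{itemize}

Under (H1)--(H3), these conditions hold for
\begin{equation}\label{linear F}
F_i(x,p,\rr):=H_i(x,p)+(B\rr)_i-c .
\end{equation}
Indeed, $i\to j$ then means $b_{ij}<0$, so by irreducibility all indices are mutually accessible. Condition (F3) follows from (H3), applied with a larger $R$ and a smaller $\eps$.

In the rest of this section we assume (F1)--(F3). Condition (F3) will be used through a local and a global inequality.

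\begin{lemma}\label{lemma local}
For every $A\ge1$ there is $C_A$ with the following property. For each $\theta\in[1/2,1)$ there is $\delta>0$ such that
\[
F_i(x,p,\rr)\le a\quad\Longrightarrow\quad F_i(y,\theta p,\sv)\le a+C_A(1-\theta)
\]
whenever $|x-y|\le\delta$, $|a|\le A$, $|\rr|\le A$ and $|\sv-\rr|\le A(1-\theta)$.
\end{lemma}

\begin{proof}
Let $\delta$ and $\theta'$ be given by (F3) with $R=A$ and $\eps=(1-\theta)/2$. Since $t\mapsto t+\eps(1+|t|)$ is increasing, $F_i(y,\theta'p,\theta'\rr)\le a+\eps(1+A)$. The number $t:=\theta/\theta'$ satisfies $(1-\theta)/2\le1-t\le1-\theta$. Therefore
\[
(\theta p,\sv)=t(\theta'p,\theta'\rr)+(1-t)(0,\rr')\qquad\text{with }|\rr'|\le4A .
\]
The assertion follows from (F1), with $C_A:=2A+1+\max\{|F_i(y,0,\rr')|\mid y,\ i,\ |\rr'|\le4A\}$.
\end{proof}

\begin{lemma}\label{lemma global}
For every $A\ge1$ there exist $\kappa,\gamma\in(0,1)$ and $C\ge1$ such that
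\[
F_i(y,\kappa p,\sv)\le C+\gamma F_i(x,p,\rr)
\]
for all $x,y\in M$, whenever $|\rr|,|\sv|\le A$ and $F_i(x,p,\rr)\le A$.
\end{lemma}

\begin{proof}
Let $C:=1+\max\{|F_i(x,0,\rr)|\mid x,\ i,\ |\rr|\le2A\}$ and $G(x,p):=F_i(x,p,0)-C$, so that $G(\cdot,0)\le-1$. Take $\delta,\theta$ from (F3) with $R=C$ and $\eps=1/(1+C)\le1/2$. If $G(x,p)\le0$ and $|x-y|\le\delta$, then $G(y,\theta p)\le\frac12G(x,p)+1$. By convexity, with weight $1/(4\theta)\in[1/4,1/2]$ on $\theta p$ and the remaining weight on $0$,
\begin{equation}\label{one step}
G(y,p/4)\le G(x,p)/8\le0 .
\end{equation}
Now let $a:=F_i(x,p,\rr)\le A$ and $t:=1/(2A)$. Writing $(tp,0)=t(p,\rr)+(1-t)\big(0,-t\rr/(1-t)\big)$, we get $G(x,tp)\le ta-1<0$. Choose $k\in\N$, independent of $i$, with $k\delta\ge\operatorname{diam}M$. Iterating \eqref{one step} gives $G(y,4^{-k}tp)\le8^{-k}ta$ for every $y$. With $\kappa:=4^{-k}t/2$ and $\gamma:=8^{-k}t/2$ we conclude that
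\[
F_i(y,\kappa p,\sv)\le\tfrac12F_i(y,2\kappa p,0)+\tfrac12F_i(y,0,2\sv)\le C+\gamma a.\qedhere
\]
\end{proof}

\begin{prop}\label{prop comparison}
Let $\lambda>0$. If $\vv$ is a bounded upper semicontinuous subsolution of \eqref{nonlinear} and $\uu$ is a bounded lower semicontinuous supersolution, then $\vv\le\uu$. System \eqref{nonlinear} has a unique solution $\uu^\lambda$, and $\lambda\|\uu^\lambda\|_\infty\le\max_{x,i}|F_i(x,0,0)|$. If $\ww$ solves $F[\ww]=0$, then $\|\uu^\lambda\|_\infty\le2\|\ww\|_\infty$.
\end{prop}

\begin{proof}
Suppose $J:=\max_{x,i}(v_i-u_i)>0$, and let $A:=1+(1+\lambda)\|\vv\|_\infty$. For $\theta<1$ close to $1$, let $(x,y,i)$ maximize $\theta v_i(x)-u_i(y)-|x-y|^2/2\alpha$, and set $p:=(x-y)/\alpha$. The largest component of $\theta\vv(x)-\uu(y)$ is the $i$-th, and it is at least $J-A(1-\theta)>0$. Moreover $p/\theta\in D^+v_i(x)$ and $p\in D^-u_i(y)$. For small $\alpha$, (F2) and Lemma \ref{lemma local} give
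\[
-\lambda u_i(y)\le F_i\big(y,p,\uu(y)\big)\le F_i\big(y,p,\theta\vv(x)\big)\le-\lambda v_i(x)+C_A(1-\theta).
\]
Hence $\lambda\big(J-2A(1-\theta)\big)\le C_A(1-\theta)$, which is false for $\theta$ near $1$.

By (F2), the constants $\pm\lambda^{-1}\max_{x,i}|F_i(x,0,0)|\,\1$ are a super and a subsolution. Perron's method for monotone systems \cite[Theorem 3.3]{IK} provides a function between them whose upper and lower semicontinuous envelopes are a sub and a supersolution, respectively. By comparison, this function is continuous and is the only solution. The last assertion follows by comparing $\uu^\lambda$ with $\ww\pm\|\ww\|_\infty\1$.
\end{proof}

\begin{prop}\label{prop smoothing}
Let $\ww,\ff$ be continuous with $F[\ww]\le\ff$, and let $\eps>0$. There is a smooth $\pphi$ such that $\|\pphi-\ww\|_\infty\le\eps$ and $F[\pphi]\le\ff+\eps\1$.
\end{prop}

\begin{proof}
Let $A:=\|\ww\|_\infty+\|\ff\|_\infty+2$ and $\theta\in[1/2,1)$. Take $\delta$ from Lemma \ref{lemma local}, so small that $\ww$ and $\ff$ vary by at most $1-\theta$ over distances at most $\delta$. Let $\pphi$ be the mollification of $\theta\ww$ by a kernel supported in the ball of radius $\delta/2$.

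Fix $y$ and $i$. For $|x-y|<\delta$ we have $|\pphi(y)-\ww(x)|\le A(1-\theta)$, and thus
\[
D^+(\theta w_i)(x)\subset S:=\big\{p\mid F_i\big(y,p,\pphi(y)\big)\le f_i(y)+(C_A+1)(1-\theta)\big\}.
\]
The set $S$ is closed and convex. It is nonempty because $D^+w_i\ne\emptyset$ on a dense set. By Lemma \ref{lemma scalar}(i), $\phi_i(x)-\phi_i(x')\le\sigma_S(x-x')$ for $x,x'$ near $y$, so $D\phi_i(y)\in S$. It suffices to take $\theta$ close to $1$.
\end{proof}

\section{Estimates for the solutions}\label{sez estimates}

\subsection{A lemma on convex functions}\label{sez convex}
Let $(h_i)_{i\in I}$ be finitely many convex functions on $\R^N$, not all bounded on any half-line issuing from $0$. Let $C_1$ be a constant such that all the $h_i$ are at most $C_1$ on the unit ball. We set
\[
S_i:=\{h_i\le C_1\},\qquad\sigma_i:=\sigma_{S_i},\qquad\sigma(z):=\inf\Big\{\sum_{i\in I}\sigma_i(z_i)\ \Big|\ \sum_{i\in I}z_i=z\Big\},
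\]
and $I_-:=\{i\in I\mid\inf h_i=-\infty\}$. Note that $\sigma_i(z)\ge|z|$. The function $\sigma$ is convex and positively homogeneous, so it is continuous in the interior of the convex cone $\mathcal K:=\{\sigma<+\infty\}$. The next lemma is where the growth condition enters.

\begin{lemma}\label{lemma convex}
The cone $\mathcal K$ has nonempty interior. For every $\rho>0$ there is $\delta(\rho)>0$ such that
\[
\sigma\Big(z+\sum_{i\in I_-}\zeta_i\Big)\le\sum_{i\in I_-}\sigma_i(\zeta_i)+\rho
\]
whenever $|z|\le\delta(\rho)$, and $|\zeta_i|=\rho$, $\sigma_i(\zeta_i)\le1$ for all $i\in I_-$. Empty sums are equal to $0$.
\end{lemma}

\begin{proof}
Suppose that $q\ne0$ and $\langle q,\cdot\rangle\le0$ on $\mathcal K$. For $t\ge0$ we then have $\langle tq,\cdot\rangle\le\sigma_i$ on $\R^N$, that is, $tq\in S_i$. So each convex function $t\mapsto h_i(tq)$ is bounded above on $[0,+\infty)$, hence nonincreasing on $\R$. By our hypothesis,
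\begin{equation}\label{minus infinity}
h_j(tq)\to-\infty\quad\text{as }t\to+\infty,\quad\text{for some }j\in I_- .
\end{equation}
If $\mathcal K$ were contained in a hyperplane $q^\perp$, this would apply to both $q$ and $-q$. All the functions $t\mapsto h_i(tq)$ would then be constant, contradicting \eqref{minus infinity}. This proves the first assertion.

The sums $\zeta=\sum_{i\in I_-}\zeta_i$ allowed in the statement form a compact subset of $\mathcal K$, because the $\sigma_i$ are lower semicontinuous. By the continuity of $\sigma$, it is enough to show that each such $\zeta$ is interior to $\mathcal K$.

If it is not, there is $q\ne0$ with $\langle q,\cdot\rangle\le0$ on $\mathcal K$ and $\langle q,\zeta\rangle=0$. Since each $\zeta_i$ lies in $\mathcal K$, we get $\langle q,\zeta_i\rangle=0$ for all $i\in I_-$. Take $j$ as in \eqref{minus infinity}. For every $p\in\R^N$ and large $t$,
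\[
h_j(p+tq)\le\tfrac12h_j(2p)+\tfrac12h_j(2tq)\le C_1 .
\]
Therefore $\langle p,\zeta_j\rangle\le\sigma_j(\zeta_j)\le1$ for every $p$. This is impossible, as $\zeta_j\ne0$.
\end{proof}

\subsection{Equi-continuity}

\begin{teorema}\label{teo compactness}
Assume {\rm(F1)--(F4)}. Let $(\uu^n)_n$ be an equi-bounded sequence of continuous functions with $-\eps_n\1\le F[\uu^n]\le\eps_n\1$, where $\eps_n\to0^+$. Then $(\uu^n)_n$ is equi-continuous.
\end{teorema}

\begin{proof}
We may assume $\eps_n\le1$ and $\|\uu^n\|_\infty\le A$, with $A\ge1$. Set
\begin{equation}\label{def J}
W^n_i(z):=\max_{y}\big(u^n_i(y+z)-u^n_i(y)\big),\qquad J_i:=\lim_{\rho\to0^+}\ \sup_{n,\ |z|\le\rho}W^n_i(z),
\end{equation}
and suppose that $J:=\max_iJ_i>0$. For every $i$ and every sequence $\xi_n\to0$,
\begin{equation}\label{limsup}
\limsup_nW_i^n(\xi_n)\le J .
\end{equation}
We call $(\xi_n)$ \emph{$i$-extremal} if $\xi_n\to0$ and $W_i^n(\xi_n)\to J$. Each $\uu^n$ is uniformly continuous. So, after passing to a subsequence of $(\uu^n)$, there is an $i_0$-extremal sequence $(z_n)$ for some $i_0$. We will transform it into the zero sequence while keeping it extremal. This is absurd, since $W^n_i(0)=0$.

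\smallskip
\emph{Step 1. If $i\to j$, every $i$-extremal sequence $(\xi_n)$ is $j$-extremal.}
Otherwise there is $\eta>0$ such that $W^n_j(\xi_n)\le J-2\eta$ for infinitely many $n$, and we consider only those. Fix $\tau\in(0,1/2]$ and put $\theta:=1-\tau$. Let $(x_n,y_n)$ maximize
\[
\theta u_i^n(x)-u_i^n(y)-|x-y-\xi_n|^2/2\alpha_n,
\]
where $\alpha_n$ is so small that $|x_n-y_n-\xi_n|\le1/n$ and $|\uu^n(x_n)-\uu^n(y_n+\xi_n)|\le1/n$. Write $\rr:=\uu^n(x_n)$, $\sv:=\uu^n(y_n)$ and $p:=(x_n-y_n-\xi_n)/\alpha_n$. Then
\[
F_i(x_n,p/\theta,\rr)\le\eps_n,\qquad F_i(y_n,p,\sv)\ge-\eps_n,\qquad\theta r_i-s_i\ge W_i^n(\xi_n)-A\tau .
\]
For large $n$ we thus have
\[
r_i-s_i\ge J-3A\tau,\qquad r_j-s_j\le J-\eta,\qquad r_k-s_k\le J+\tau\quad\text{for all }k .
\]
Let $\rr':=\rr+4A\tau\ee_i$. The largest component of $\rr'+\eta\ee_j-\sv$ is the $i$-th, and it is positive. By (F2) and the relation $i\to j$, there is $\beta>0$, independent of $n$ and $\tau$, such that
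\[
-\eps_n\le F_i(y_n,p,\sv)\le F_i(y_n,p,\rr'+\eta\ee_j)\le F_i(y_n,p,\rr')-\beta .
\]
Since $x_n-y_n\to0$, Lemma \ref{lemma local} gives $F_i(y_n,p,\rr')\le\eps_n+C_{4A}\tau$ for large $n$. Hence $\beta\le C_{4A}\tau$, which fails for small $\tau$.

\smallskip
Let $I(k)$ be the set of indices accessible from $k$, and let $I$ be a set of least cardinality among the $I(k)$ with $k\in I(i_0)$. The elements of $I$ are mutually accessible. By Step 1, being $i$-extremal does not depend on $i\in I$. We call such sequences simply \emph{extremal}; $(z_n)$ is one of them.

Take $\kappa,\gamma,C$ from Lemma \ref{lemma global}. By (F4), Section \ref{sez convex} applies to $h_i:=F_i(0,\cdot,0)$, $i\in I$. We use its notation, with $C_1\ge C+1$.

\smallskip
\emph{Step 2. Two ways of moving $z$.}
Let $i\in I$. By Lemma \ref{lemma global}, $\kappa D^+u^n_i\subset S_i$. Lemma \ref{lemma scalar}(i) gives $\kappa\big(u_i^n(x)-u_i^n(x-\zeta)\big)\le\sigma_i(\zeta)$, whence
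\begin{equation}\label{move one}
W_i^n(z-\zeta)\ge W^n_i(z)-\kappa^{-1}\sigma_i(\zeta)\qquad\text{for all }z,\zeta .
\end{equation}

Next let $i\in I_-$. Choose $p_i$ such that $a:=\big(C_1+h_i(p_i)\big)/2$ satisfies $C+\gamma a<-1$. We have $h_i\le a<0$ on $\frac12(S_i+p_i)$. By Lemma \ref{lemma global}, $F_i\big(x,\cdot,\uu^n(x)\big)<-1$ on $\frac\kappa2(S_i+p_i)$, so this set does not meet $D^-u_i^n(x)$ for any $x$. We apply Lemma \ref{lemma scalar}(ii) at a point $y$ that realizes $W_i^n(z)$, and use $W_i^n(z+\zeta)\ge u_i^n(y+z)-u_i^n(y-\zeta)$. Thus, for all $z$, $n$ and $\rho>0$, there is $\zeta$ with
\begin{equation}\label{move two}
|\zeta|=\rho,\qquad W^n_i(z+\zeta)\ge W_i^n(z)+\frac\kappa2\big(\sigma_i(\zeta)-|p_i|\rho\big).
\end{equation}

\smallskip
\emph{Step 3. Conclusion.}
Choose $\rho_n\to0^+$ so slowly that $|z_n|\le\delta(\rho_n)$ for large $n$. Let $(\xi_n)$ be extremal, let $i\in I_-$, and let $\zeta_i^n$ be given by \eqref{move two} with $z=\xi_n$ and $\rho=\rho_n$. Since $\sigma_i\ge0$, it follows from \eqref{limsup} that $(\xi_n+\zeta_i^n)$ is extremal and that $\sigma_i(\zeta^n_i)\to0$.

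We do this once for each $i\in I_-$, starting from $(z_n)$. The result is an extremal sequence $z_n':=z_n+\sum_{i\in I_-}\zeta_i^n$, and $\sigma(z'_n)\to0$ by Lemma \ref{lemma convex}. We can therefore write $z_n'=\sum_{i\in I}\eta_i^n$ with $|\eta_i^n|\le\sigma_i(\eta_i^n)\to0$. By \eqref{move one} and \eqref{limsup}, subtracting $(\eta^n_i)_n$ from an extremal sequence leaves it extremal. After doing so for each $i\in I$, we find that the zero sequence is extremal.
\end{proof}

\subsection{The critical value}
We return to system \eqref{discounted} and assume (H1)--(H3).

\begin{prop}\label{prop oscillation}
We have $\sup_{\lambda>0}\osc\uu^{\lambda,0}<+\infty$.
\end{prop}

\begin{proof}
Write $\uu:=\uu^{\lambda,0}$. All constants below are independent of $\lambda$. Let $C_0:=\max_{x,i}|H_i(x,0)|$, so that $\lambda\|\uu\|_\infty\le C_0$, and let $A:=1+2C_0+\max_ib_{ii}$. Set
\[
U_i:=1+\max_{x,j}u_j(x)-u_i\ge1,\qquad Y_i:=1+u_i-\min_{x,j}u_j(x)\ge1,\qquad g_i:=-\log U_i .
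\]
If $p\in D^+g_i(x)$, then $U_i(x)p\in D^+u_i(x)$. By convexity, $H_i(x,p)\le H_i\big(x,U_i(x)p\big)/U_i(x)+C_0$. Since $B\1=0$, the system yields
\begin{align}
H_i(x,p)&\le A-\sum_{j\ne i}|b_{ij}|\frac{U_j(x)}{U_i(x)}&&\text{for }p\in D^+g_i(x),\label{sub log}\\
H_i(y,p)&\ge-AY_i(y)+\sum_{j\ne i}|b_{ij}|Y_j(y)&&\text{for }p\in D^-Y_i(y).\label{super Y}
\end{align}
Take $\kappa,\gamma,C$ from Lemma \ref{lemma global}, applied to $F_i:=H_i$, and define the $\Gamma$-periodic functions
\[
\Psi_i(z):=\min_y\big\{\kappa\log U_i(y+z)+Y_i(y)\big\}\ge1 .
\]
Since $U_i+Y_i\equiv2+\osc\uu$, it is enough to bound $\Psi(0)$, where $\Psi:=\min_i\Psi_i$.

We first bound $\Psi$ at some point. At a minimum point of $U_i$ we may take $p=0$ in \eqref{sub log}, so $|b_{ij}|\min U_j\le(A+C_0)\min U_i$ for $j\ne i$. One of the $U_i$ has minimum $1$. By irreducibility, all the numbers $\min U_j$ are bounded. One of the $Y_j$ also has minimum $1$, and hence $\Psi(z_0)\le C_2$ for some $z_0$.

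Next we compare the $\Psi_i$ with each other. Let $(x,y)$ maximize $\kappa g_i(x)-Y_i(y)-|x-y-z|^2/2\alpha$, and set $p:=(x-y-z)/\alpha$. Then $p/\kappa\in D^+g_i(x)$ and $p\in D^-Y_i(y)$. By \eqref{sub log} and Lemma \ref{lemma global}, $H_i(y,p)\le C+\gamma H_i(x,p/\kappa)$. We insert \eqref{sub log} and \eqref{super Y} and let $\alpha\to0$. At some point $y$ that realizes $\Psi_i(z)$, this gives
\[
|b_{ij}|\Big(Y_j(y)+\gamma\frac{U_j(y+z)}{U_i(y+z)}\Big)\le C+A+AY_i(y)\qquad\text{for all }j\ne i .
\]
We have $\log U_j\le\log U_i+U_j/U_i$. So $\Psi_j$ is at most a constant times $\Psi_i$ when $b_{ij}\ne0$. By irreducibility, $\Psi_j\le C_3\Psi$ for all $j$.

Finally, we use Section \ref{sez convex} with $h_i:=H_i(0,\cdot)$ and $C_1\ge C+A$. By \eqref{sub log} and Lemma \ref{lemma global}, $\kappa D^+g_i\subset S_i$. Lemma \ref{lemma scalar}(i) then gives
\begin{equation}\label{move Psi}
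\Psi(z-\zeta)\le\Psi_i(z-\zeta)\le\Psi_i(z)+\sigma_i(\zeta)\le C_3\Psi(z)+\sigma_i(\zeta).
\end{equation}
By Lemma \ref{lemma convex} and homogeneity, $\sigma<C_4$ on some ball that meets every coset of $\Gamma$. We may take $z_0$ in that ball and write $z_0=\sum_i\zeta_i$ with $\sum_i\sigma_i(\zeta_i)<C_4$. Applying \eqref{move Psi} $m$ times bounds $\Psi(0)$.
\end{proof}

\begin{cor}\label{cor critical}
There is exactly one $c$ for which \eqref{discounted} with $\lambda=0$ has a solution.
\end{cor}

\begin{proof}
By Propositions \ref{prop comparison} and \ref{prop oscillation}, there are $\lambda_n\to0^+$ and $c\in\R$ such that $\lambda_n\uu^{\lambda_n,0}\to-c\1$ uniformly. The functions $\uu^{\lambda_n,0}-u_1^{\lambda_n,0}(0)\1$ satisfy the hypotheses of Theorem \ref{teo compactness}, with $F$ given by \eqref{linear F}. A subsequence converges uniformly, and its limit is a solution by stability.

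For any $c$ that admits a solution, $\uu^{\lambda,c}=\uu^{\lambda,0}+\lambda^{-1}c\1$ is bounded by Proposition \ref{prop comparison}. Hence $\lambda\uu^{\lambda,0}\to-c\1$ uniformly, and $c$ is unique.
\end{proof}

\section{Mather measures for the critical system}\label{sez Mather}

We keep assuming (H1)--(H3). The Lagrangians $L_i(x,v):=\sup_p\{\langle p,v\rangle-H_i(x,p)\}$ may take the value $+\infty$. They are lower semicontinuous. They are also bounded below and superlinear, since $L_i(x,v)\ge R|v|-\max_{y,|p|\le R}H_i(y,p)$ for all $R\ge0$.

Following \cite{DZ}, we call a probability measure $\mu$ on $M\times\R^N\times\ind$ \emph{closed}, and write $\mu\in\Mis$, if $\int|v|\dd\mu<+\infty$ and
\[
\int\Big(\big(B\pphi(x)\big)_i+\langle D\phi_i(x),v\rangle\Big)\dd\mu(x,v,i)=0\qquad\text{for all }\pphi\in\mathrm C^1(M)^m .
\]
For $\ff\in\mathrm C(M)^m$ we set
\[
\alpha(\ff):=\inf_{\pphi\in\mathrm C^1(M)^m}\ \max_{x,i}\Big(H_i\big(x,D\phi_i(x)\big)+\big(B\pphi(x)\big)_i+f_i(x)\Big).
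\]

\begin{teorema}\label{teo duality}
We have $\alpha(0)=c(\HH)$, and $\alpha(\ff)=\max_{\mu\in\Mis}\int(f_i-L_i)\dd\mu$ for every $\ff$.
\end{teorema}

\begin{proof}
Let $\uu$ solve \eqref{critical}. Proposition \ref{prop smoothing} gives $\alpha(0)\le c(\HH)$. Given $\pphi$, let $(x,i)$ minimize $u_i(x)-\phi_i(x)$. There $(B\uu)_i\le(B\pphi)_i$ and $D\phi_i\in D^-u_i$, so $\alpha(0)\ge c(\HH)$. In particular $\alpha(\ff)$ is always finite.

By Fenchel's inequality, $\alpha(\ff)\ge\int(f_i-L_i)\dd\mu$ for all $\mu\in\Mis$. To find a measure that gives equality, let $\mathcal P$ be the convex set of probability measures with $\int L_i\dd\mu<+\infty$, and put
\[
G(\mu,\pphi):=\int\big((B\pphi)_i+\langle D\phi_i,v\rangle+f_i-L_i\big)\dd\mu .
\]
Dirac masses show that $\sup_{\mu\in\mathcal P}G(\mu,\pphi)\ge\alpha(\ff)$ for every $\pphi$. By the lower semicontinuity and superlinearity of $L_i$, the sets $\{\mu\in\mathcal P\mid G(\mu,\pphi)\ge\beta\}$ are weakly compact.

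These sets, for $\pphi\in\mathrm C^1(M)^m$ and $\beta<\alpha(\ff)$, have the finite intersection property. Otherwise, for some $\pphi^1,\dots,\pphi^k$ and $\beta<\alpha(\ff)$, the convex set $\{(G(\mu,\pphi^l))_{l\le k}\mid\mu\in\mathcal P\}$ would be disjoint from $[\beta,+\infty)^k$. Separation would then give a convex combination $\pphi$ of the $\pphi^l$ with $G(\cdot,\pphi)\le\beta$ on $\mathcal P$, a contradiction.

Hence some $\mu\in\mathcal P$ satisfies $G(\mu,\pphi)\ge\alpha(\ff)$ for all $\pphi$. The affine function $G(\mu,\cdot)$ is bounded below, so it is constant. This means that $\mu$ is closed and $\int(f_i-L_i)\dd\mu\ge\alpha(\ff)$.
\end{proof}

In particular $\min_{\mu\in\Mis}\int L_i\dd\mu=-c(\HH)$. The minimizers are the \emph{Mather measures}, and we denote their set by $\Mis_0$.

\section{Convergence of the discounted solutions}\label{sez convergence}

Once compactness is known, convergence follows from convexity and comparison. Let $\uu^\lambda$ be the solution of \eqref{nonlinear}.

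\begin{lemma}\label{lemma lower}
Assume {\rm(F1)--(F3)}. Let $\ww,\vv$ be continuous, with $F[\ww]\le0$ and $F[\vv]\le\lambda_0(\eps\1-\ww)$ for some $\lambda_0>0$ and $\eps\ge0$. Then
\[
\uu^\lambda\ge\ww-\Big(\eps+\frac{2\lambda}{\lambda_0}\|\vv-\ww\|_\infty\Big)\1\qquad\text{for all }\lambda\in(0,\lambda_0).
\]
\end{lemma}

\begin{proof}
Let $t:=\lambda/\lambda_0$ and $\ww^t:=(1-t)\ww+t\vv$. By Proposition \ref{prop smoothing}, (F1) and stability, $F[\ww^t]\le\lambda(\eps\1-\ww)$. In view of (F2), the function $\ww^t-(\eps+t\|\vv-\ww\|_\infty)\1$ is then a subsolution of \eqref{nonlinear}. It lies below $\uu^\lambda$ by Proposition \ref{prop comparison}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo nonlinear}]
The $\uu^\lambda$ are equi-bounded by Proposition \ref{prop comparison}. By Theorem \ref{teo compactness}, each sequence $\lambda_n\to0^+$ has a subsequence along which they converge uniformly, and the limit solves $F[\uu]=0$.

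Let $\uu$ and $\uu'$ be two such limits. Given $\eps>0$, pick $\lambda_0$ with $\|\uu^{\lambda_0}-\uu\|_\infty\le\eps$. Then $F[\uu^{\lambda_0}]=-\lambda_0\uu^{\lambda_0}\le\lambda_0(\eps\1-\uu)$. Lemma \ref{lemma lower}, with $\ww=\uu$ and $\vv=\uu^{\lambda_0}$, gives $\uu'\ge\uu-\eps\1$. Hence $\uu'\ge\uu$, and $\uu'=\uu$ by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo main}]
Items (i) and (ii) are Proposition \ref{prop comparison} and Corollary \ref{cor critical}. Define $F$ by \eqref{linear F} with $c=c(\HH)$. By Theorem \ref{teo nonlinear}, the functions $\uu^\lambda$ converge uniformly to a solution $\uu^0$ of \eqref{critical}. It remains to identify $\uu^0$.

Proposition \ref{prop smoothing} gives $\alpha(\lambda\uu^\lambda)\le c$. By Theorem \ref{teo duality}, $\int u_i^\lambda\dd\mu\le0$ for all $\mu\in\Mis_0$. The same then holds for $\uu^0$.

Conversely, let $\ww$ be a subsolution of \eqref{critical} with $\int w_i\dd\mu\le0$ for all $\mu\in\Mis_0$. Let $\mu_\lambda\in\Mis$ realize $\alpha(\lambda\ww)$. Then
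\[
c-\lambda\|\ww\|_\infty\le\alpha(\lambda\ww)=\int(\lambda w_i-L_i)\dd\mu_\lambda\le c+\lambda\int w_i\dd\mu_\lambda .
\]
Thus $\int L_i\dd\mu_\lambda\to-c$ as $\lambda\to0^+$. By superlinearity, the measures $\mu_\lambda$, $\lambda\le1$, are tight and integrate $|v|$ uniformly. Their limit points as $\lambda\to0^+$ are therefore closed, and they belong to $\Mis_0$ by lower semicontinuity.

It follows that, for every $\eps>0$, we have $\alpha(\lambda_0\ww)<c+\lambda_0\eps$ for some $\lambda_0>0$. By the definition of $\alpha$, some $\pphi\in\mathrm C^1(M)^m$ satisfies $F[\pphi]\le\lambda_0(\eps\1-\ww)$. Lemma \ref{lemma lower} gives $\uu^0\ge\ww-\eps\1$, and $\eps$ is arbitrary.
\end{proof}

\section{Necessity of the growth condition}\label{sez necessity}

\begin{proof}[Proof of Theorem \ref{teo necessity}]
Theorem \ref{teo main} shows that (a) implies (b), and (b) implies (c). We prove the last assertion, which also shows that (c) implies (a). After rescaling $q$, we may assume $\langle q,\Gamma\rangle=\Z$.

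The convex functions $g_i(t):=h_i(tq)$ are bounded on $[0,+\infty)$. So they are nonincreasing on $\R$ and have finite limits $l_i$ at $+\infty$. Let
\[
\zeta(s):=\operatorname{dist}(s,\Z)^{-1/2}-2\sqrt2-1,\qquad\text{so that}\quad\int_0^1\zeta\dd s=-1 .
\]
Writing $s=\langle q,x\rangle$, we define
\[
V_i(x):=g_i\big(\zeta(s)\big)+\sin^2(\pi s),
\]
with the value $l_i$ on $\Sigma:=\{x\mid s\in\Z\}$. These functions are continuous on $M$. Suppose that $\uu$ is a continuous solution of $h_i(Du_i)+(B\uu)_i=V_i+c$, $i\in\ind$.

Let $(x_n,i_n)$ maximize $u_i(x)-n\sin^2(\pi s)$. There $(B\uu)_{i_n}\ge0$, and the gradient of the test function is a multiple of $q$. So $l_{i_n}\le V_{i_n}(x_n)+c$. Since $x_n$ approaches $\Sigma$, we get $c\ge0$.

For $\delta\in(0,1)$, let $\chi\ge0$ be continuous, supported in $(0,\delta)$ and of integral $1$. The function $\phi(s):=\int_0^s(\zeta+\chi)$ vanishes at $0$ and $1$, and we extend it periodically from $[0,1]$. Let $(x,i)$ minimize $u_i(x)-\phi(s)$. There $(B\uu)_i\le0$. If $x\notin\Sigma$, then $\phi$ is $\mathrm C^1$ near $s$, and
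\[
V_i(x)+c\le g_i\big(\phi'(s)\big)\le g_i\big(\zeta(s)\big)<V_i(x),
\]
contradicting $c\ge0$. So the minimum equals $u_k(\bar x):=\min_{x\in\Sigma,\,i}u_i(x)$, where $\bar x\in\Sigma$ and $k$ do not depend on $\delta$. Consequently
\[
u_k\big(\bar x+\delta q/|q|^2\big)-u_k(\bar x)\ge\phi(\delta)=1+\int_0^\delta\zeta\dd s .
\]
The right-hand side tends to $1$ as $\delta\to0^+$, which contradicts the continuity of $u_k$.
\end{proof}

\section{Systems with Lipschitz dynamics}\label{sez Lipschitz}

In this section we assume (L) and the coercivity of $\max_iH_i$, in place of (H2)--(H3). Let $\Lambda$ bound the $|f_i|$ and their Lipschitz constants. For some modulus of continuity $\omega$,
\begin{equation}\label{structure}
|H_i(x,p)-H_i(y,p')|\le\Lambda|p|\,|x-y|+\Lambda|p-p'|+\omega(|x-y|).
\end{equation}
We will use the classical suboptimality principle, see \cite[Chapter III]{BCD}. Let $X$ be a Lipschitz vector field, let $\beta\ge0$, and let $w$ be a continuous subsolution of $\langle X,Dw\rangle+\beta w=C$. Then, along every solution of $\dot\xi=X(\xi)$,
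\begin{equation}\label{suboptimality}
e^{\beta t}w\big(\xi(t)\big)-w\big(\xi(0)\big)\le C\int_0^te^{\beta s}\dd s\qquad\text{for }t\ge0 .
\end{equation}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{teo Lipschitz}(i)]
The case $m=1$ is contained in Theorem \ref{teo main}. If $m=2$, then $b_{12}\ne0$. So we may assume that either $\max\{H_i,H_j\}$ is coercive for some $i\neq j$ with $b_{ij}\ne0$, or $N=1$.

The proof of Theorem \ref{teo main} uses (H2)--(H3) only through Propositions \ref{prop comparison}, \ref{prop smoothing} and \ref{prop oscillation} and Theorem \ref{teo compactness}. The first two are standard under \eqref{structure}. For comparison, one repeats the proof with $\theta=1$ and uses $|p|\,|x-y|=|x-y|^2/\alpha\to0$. For smoothing, the same fact shows that the sup-convolutions of $\ww$ satisfy the inequality almost everywhere, up to a vanishing error. They are Lipschitz, and one mollifies them using Jensen's inequality. We now prove the other two statements.

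\smallskip
\emph{Step 1. Equi-continuity when $\max\{H_i,H_j\}$ is coercive.}
Let $(\uu^n)$ be as in Theorem \ref{teo compactness}, with $F$ given by \eqref{linear F}. Define $J_k$ by \eqref{def J}, and suppose that $J:=\max_kJ_k>0$. By coercivity and compactness, there is $\nu>0$ such that
\begin{equation}\label{nu}
\max_{a}\max\big\{\langle f_i(x,a),e\rangle,\langle f_j(x,a),e\rangle\big\}\ge\nu\qquad\text{for all }x\text{ and all }|e|=1 .
\end{equation}

Consider the pairs $(\Phi,\tau)$, where $\Phi:\R^N\to\R^N$ is a finite composition of forward flows of vector fields $f_j(\cdot,a)$ and $\tau\ge0$ is the total time. Let $\mathcal T$ be the closure of this set, with uniform convergence for $\Phi$. For $(\Phi,\tau)\in\mathcal T$, the map $\Phi-\mathrm{id}$ is periodic, bounded by $\Lambda\tau$ and $(e^{\Lambda\tau}-1)$-Lipschitz. In particular, $\mathcal T\cap\{\tau\le\tau_0\}$ is compact for every $\tau_0$. By the $j$-th equation and \eqref{suboptimality}, there is $C$, independent of $n$, such that
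\begin{equation}\label{flow bound}
u_j^n\big(\Phi(y)\big)-u^n_j(y)\le C\tau .
\end{equation}

Let $k$ satisfy $J_k=J$. For each $K\in\N$ we can choose $n=n(K)\ge K$ so that the maximum of
\[
\Xi:=u^n_k(x)-u^n_k(y)-K|x-\Phi(y)|-K\nu\tau/2
\]
over $\R^N\times\R^N\times\mathcal T$ is at least $J-1/K$; the pair $(\mathrm{id},0)$ already achieves this. At a maximizer, put $\Delta_l:=u_l^n(x)-u_l^n(y)$. We have $|x-y|=O(1/K)$, so $\limsup_K\Delta_l\le J$ for all $l$. For any choice of maximizers it follows that, as $K\to+\infty$,
\[
\Delta_k\to J,\qquad K\tau\to0,\qquad K|x-\Phi(y)|\to0,\qquad K|x-y|\to0 .
\]

Freeze a maximizing pair $(\Phi,\tau)$. Every mollification $\psi$ of $(x,y)\mapsto K|x-\Phi(y)|$ satisfies $|D_x\psi|\le K$ and $|D_x\psi+D_y\psi|\le K(e^{\Lambda\tau}-1)$. We write the two viscosity inequalities at a maximum point of $u_k^n(x)-u_k^n(y)-\psi(x,y)$, use \eqref{structure}, and remove the mollification. At some maximizer of $\Xi$ this gives
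\begin{equation}\label{propagation}
\sum_{l\ne k}|b_{kl}|(\Delta_k-\Delta_l)\le2\eps_n+\Lambda K|x-y|+\Lambda K(e^{\Lambda\tau}-1)+\omega(|x-y|)\longrightarrow0 .
\end{equation}
So $\Delta_l\to J$, and thus $J_l=J$, whenever $b_{kl}\ne0$. By irreducibility we may take $k=i$, and then $\Delta_j\to J$.

We claim that $x=\Phi(y)$ for large $K$. Otherwise, let $e$ be the unit vector in the direction of $x-\Phi(y)$. Then $Ke\in D^+u^n_i(x)$, so $\max_a\langle f_i(x,a),e\rangle\le O(1/K)$. The same bound holds at $\Phi(y)$. By \eqref{nu}, some $a$ satisfies $\langle f_j(\Phi(y),a),e\rangle\ge\nu$. Following $\Phi$ by the flow of $f_j(\cdot,a)$ for a short time $t$ increases $\Xi$ by at least $K\nu t/2+o(t)$, contradicting maximality.

The claim and \eqref{flow bound} give $\Delta_j\le C\tau\to0$. This contradicts $\Delta_j\to J>0$.

\smallskip
\emph{Step 2. Equi-continuity when $N=1$.}
Suppose again that $J>0$. Up to a reflection, there are $x_0$ and $k$ with the following property $(P_k)$: along a subsequence, $u_k^n(x_n)-u_k^n(y_n)\to J$ for some points $x_n>y_n$ that both tend to $x_0$. Choose $n=n(K)\ge K$ so that the maximum of
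\[
u_k^n(x)-u_k^n(y)-K(x-y)-|y-x_0|^2
\]
over $\{x\ge y\}$ is at least $J-1/K$. As in Step 1, maximizers satisfy $\Delta_k\to J$, $K(x-y)\to0$ and $y\to x_0$. In particular $x>y$ for large $K$. Thus $K\in D^+u_k^n(x)$ and $K-2(y-x_0)\in D^-u_k^n(y)$.

By \eqref{structure}, the left-hand side of \eqref{propagation} is again at most $o(1)$. So $(P_l)$ holds whenever $b_{kl}\ne0$, and hence for all $l$. Moreover $H_k(x,K)$ stays bounded above, which gives $\max_af_k(x_0,a)\le0$. This holds for every $k$, contradicting the coercivity of $\max_kH_k$.

\smallskip
\emph{Step 3. The oscillation bound.}
Suppose that $R_n:=\osc\uu^{\lambda_n,0}\to+\infty$. Subtract from $\uu^{\lambda_n,0}$ its largest value and divide by $R_n$. Up to errors $O(1/R_n)$, the resulting functions solve
\[
\max_a\langle f_k(x,a),Dw_k\rangle+(B\ww)_k=0,\qquad k\in\ind .
\]
Step 1 or Step 2 applies to this system. Hence it has a solution $\ww\le0$ with largest value $0$ and $\osc\ww=1$.

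Where $w_k=0$ we have $0\in D^+w_k$, and so $w_l=0$ whenever $b_{kl}\ne0$. All the components therefore have the same zero set $Z\subset\R^N$, which is closed, nonempty and different from $\R^N$. Since $(B\ww)_k\ge b_{kk}w_k$, inequality \eqref{suboptimality} shows that $Z$ is invariant under the backward flow of every $f_k(\cdot,a)$.

Take $x'\notin Z$ and a point $x\in Z$ nearest to $x'$. By coercivity, $\langle f_k(x,a),x-x'\rangle>0$ for some $k$ and $a$. The corresponding backward trajectory from $x$ stays in $Z$ and gets closer to $x'$, a contradiction.
\end{proof}

\subsection{A counterexample}\label{sez example}
In the following system the first two Hamiltonians are jointly coercive, but they interact only through the third.

\begin{proof}[Proof of Theorem \ref{teo Lipschitz}(ii)]
We begin with $N=2$, $m=3$ and $M=(\R/2\pi\Z)^2$. Write
\[
(y_1,y_2):=(\sin x_1,\sin x_2)=\rho(\cos\vartheta,\sin\vartheta),
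\]
and set $V:=15\rho^2$ and $X(x):=\big((9y_1-y_2)\cos x_1,\ (y_1+9y_2)\cos x_2\big)$. Let
\[
H^0_1:=|p_1|,\qquad H_2^0:=|p_2|,\qquad H_3^0:=-\langle X(x),p\rangle,\qquad
B:=\begin{pmatrix}1&0&-1\\0&1&-1\\-1&-1&2\end{pmatrix}.
\]
The Hamiltonians $H_i^0-V$ satisfy (L), and their maximum is coercive. Comparison and existence for $\lambda>0$ only require \eqref{structure}. Let $\vv=\vv^\lambda$ be the solution of
\[
(B+\lambda\Id)\vv+\HH^0(x,D\vv)=V\1 .
\]
We claim that
\begin{equation}\label{claim example}
v_3^\lambda(0)\le0,\qquad\text{and}\qquad v^\lambda_3\ge\lambda^{-1}+\log\rho-3\quad\text{on }\{\rho>0\}.
\end{equation}

Denote by a dot the derivative along $X$. Then $\dot y_1=(1-y_1^2)(9y_1-y_2)$ and $\dot y_2=(1-y_2^2)(y_1+9y_2)$, which gives
\begin{align*}
\rho\dot\rho&=9\rho^2-9(y_1^4+y_2^4)+y_1y_2(y_1^2-y_2^2),\\
\rho^2\dot\vartheta&=\rho^2+y_1y_2\big(9(y_1^2-y_2^2)-2y_1y_2\big).
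\end{align*}
Hence, where $\rho>0$,
\begin{equation}\label{polar}
|\dot\rho/\rho-9|\le10\rho^2,\qquad|\dot\vartheta-1|\le5\rho^2|\sin2\vartheta| .
\end{equation}

To prove the first inequality in \eqref{claim example}, let $(x_n,i_n)$ maximize $v_i(x)-n\rho(x)^2$. As usual in penalization, $n\rho(x_n)^2\to0$. We have $(B\vv)_{i_n}(x_n)\ge0$. Also $H^0_i(x,nD\rho^2)\ge-Cn\rho^2$ for all $i$, with an absolute constant $C$. The subsolution inequality gives
\[
\lambda v_3(0)\le\lambda v_{i_n}(x_n)\le(15+Cn)\rho(x_n)^2\longrightarrow0 .
\]

For the second inequality, let $K:=4\|\vv\|_\infty$, $G(\vartheta):=-\log|\sin2\vartheta|\in[0,+\infty]$ and $G_K:=\min\{G,K\}$. The function $G_K$ is continuous and $\pi/2$-periodic. Its mean $\overline G_K$ is at most the mean of $G$, which is $\log2$. Let $g$ be the periodic primitive of $G_K-\overline G_K$ with $\min g=1$. Since $g'\ge-\log2$, and $t|\log t|\le1$ on $(0,1]$, we have
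\begin{equation}\label{g bounds}
1\le g\le3,\qquad g'\ge G_K-1,\qquad|g'(\vartheta)\sin2\vartheta|\le1 .
\end{equation}
Define continuous functions from $M$ to $[-\infty,4]$ by
\[
w_1:=\log|y_2|,\qquad w_2:=\log|y_1|,\qquad w_3:=\log\rho+g(\vartheta).
\]
Let $(x,i)$ maximize $w_i(x)-v_i(x)$. Then $w_i$ is finite and $\mathrm C^1$ near $x$, and $Dw_i(x)\in D^-v_i(x)$. Moreover $(B\vv)_i\le\min\{(B\ww)_i,K\}$ at $x$. We check that
\begin{equation}\label{strict}
H_i^0(x,Dw_i)+(B\vv)_i\le V-1\qquad\text{at }x .
\end{equation}
For $i=1,2$ we have $H_i^0(x,Dw_i)=0$ and $(B\ww)_i=w_i-w_3\le-1$. For $i=3$ we have $(B\ww)_3=2g+\log2+G\le7+G$, so $(B\vv)_3\le7+G_K$. On the other hand, \eqref{polar} and \eqref{g bounds} give
\[
-H^0_3(x,Dw_3)=\dot\rho/\rho+g'\dot\vartheta\ge9-10\rho^2+g'-5\rho^2\ge8+G_K-V .
\]
This proves \eqref{strict}. The supersolution inequality now yields $\lambda v_i(x)\ge1$. Therefore $w_3-v_3\le4-\lambda^{-1}$ on $M$, and \eqref{claim example} follows.

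By \eqref{claim example}, any uniform limit of $\lambda v_3^\lambda$ along a sequence $\lambda\to0^+$ would be at most $0$ at the origin and at least $1$ on a dense set. So no such limit exists. If \eqref{discounted} with $\lambda=0$ and Hamiltonians $H_i^0-V$ had a continuous solution for some $c$, comparison would give $\lambda\vv^\lambda\to-c\1$ uniformly. This system is therefore the first example.

For the second, take $H_i(x,p):=H_i^0\big(x,p+DV(x)\big)$, which again satisfies (L). The smooth function $-V\1$ solves \eqref{discounted} with $\lambda=c=0$. By the homogeneity of $H_i^0$, we have $\uu^{\lambda,0}=\lambda\vv^\lambda-V\1$. This does not converge uniformly along any sequence $\lambda\to0^+$.

If $N>2$, add $|p_3|+\dots+|p_N|$ to $H_1^0$. The same functions $\vv^\lambda$, independent of the new variables, are still solutions. If $m>3$, set $H_k^0:=H_1^0$ and $(B\rr)_k:=r_k-r_3$ for $k\ge4$, and replace $r_1$ in $(B\rr)_3$ by the average of $r_1,r_4,\dots,r_m$. The new matrix is irreducible, and the new solution is obtained by setting $v_k^\lambda:=v_1^\lambda$ for $k\ge4$. In both cases \eqref{claim example} still holds, and we conclude as before.
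\end{proof}

\end{document}
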